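\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Wm}{W_{\mathrm{min}}}
\newcommand{\Mmax}{M^{\mathrm{max}}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\IC}{\mathbb C}
\newcommand{\as}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the existence of self-adjoint realizations of discrete magnetic Schrödinger operators}
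\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of M.~Schmidt states that a magnetic Schrödinger operator on an arbitrary weighted graph has a self-adjoint realization as soon as an associated scalar form is bounded below. We derive it in full generality from the Cauchy--Schwarz inequality and Fatou's lemma. The proof also identifies the domain of the realization. An example shows that a lower bound for the magnetic form alone is not enough.
\end{abstract}

\section{Introduction}

Magnetic Schrödinger operators on graphs describe quantum particles hopping between the sites of a discrete space. Graph Laplacians and adjacency operators are special cases. On a countable set $X$ such an operator is given by an expression
$$\cM f(x) = \frac{1}{\mu(x)} \sum_{y \in X} b(x,y)\bigl(f(x) - \Phi_{x,y} f(y)\bigr) + W_x f(x),$$
where $f$ is a section of a Hermitian bundle, $\mu$ and $b$ are weights on vertices and edges, $\Phi$ is a unitary connection and $W$ is an operator-valued potential. The usual way to turn $\cM$ into a self-adjoint operator starts from its quadratic form on finitely supported sections. Two questions then have to be answered.
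\begin{enumerate}
\item Is this form closable in $\ell^2$?
\item Does the operator of the closure act by the expression $\cM$?
\end{enumerate}

For semi-bounded forms on locally finite graphs both are settled by the Friedrichs extension. If a vertex has infinitely many neighbors, $\cM$ may map finitely supported sections out of $\ell^2$, and the series defining $\cM f$ may diverge for $f \in \ell^2$. Keller and Lenz \cite{KL} dealt with such graphs for nonnegative potentials, and potentials with a small negative part are covered by \cite{GKS,GMT}. Güneysu, Keller and Schmidt \cite[Theorem~2.9]{GKS} answered the first question for complex-valued functions under the sole assumption that the form without magnetic field is bounded below. Their proof uses a Feynman--Kac--Itô formula. A partial answer to the second question was given by Keller, Pinchover and Pogorzelski \cite[Theorem~3.1]{KPP}.

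The complete answer under this assumption, for arbitrary bundles, is due to Schmidt \cite[Theorem~3.8]{Sch}. His proof is analytic and has two stages. The scalar case is obtained by truncating the potential and taking a monotone limit of positivity preserving resolvents. The magnetic case then needs a second truncation, monotone convergence of forms and domination of resolvents. These are the only earlier proofs we know of, and they are the ones quoted in recent work, see \cite[Proposition~3.3 and the remark after it]{Mil}.

Our aim is to replace all of this by one a priori estimate. For $u \geq 0$, the sum $\sum_y b(x,y)u(y)$ is, up to sign and a multiple of $u(x)$, the value of the scalar form at the pair $(\delta_x,u)$. By the Cauchy--Schwarz inequality it is therefore controlled by the form norm of $u$. Taking $u = |\varphi|$ shows that
$$\varphi \mapsto \sum_{y \in X} b(x,y)|\varphi(y)|$$
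is continuous for the magnetic form norm. Hence Green's formula survives the passage to the completion, and this answers both questions at once.

Section~\ref{section:setup} fixes the notation. The proof is in Subsection~\ref{subsection:proof}. In Subsection~\ref{subsection:summary} we compare it with earlier arguments and examine the hypothesis, which also answers two questions from \cite{Sch}. Section~\ref{section:problems} records a question that remains. The textbook facts on quadratic forms that we use are stated in Appendix~\ref{appendix:forms}.

\section{The setup and basic properties}\label{section:setup}

We work in the setting of \cite{Sch} and keep its notation. Inner products and forms are linear in the second argument, and for a form $t$ we write $t(f) = t(f,f)$.

\subsection{Graphs, bundles and formal operators}

The following data are fixed.
\begin{itemize}
\item A countable set $X \neq \emptyset$ and a weight $\mu \colon X \to (0,\infty)$.
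\item A symmetric function $b \colon X \times X \to [0,\infty)$ that vanishes on the diagonal and satisfies $\deg(x) := \sum_y b(x,y) < \infty$ for all $x \in X$.
\item A \emph{Hermitian bundle} $E = (E_x)_{x \in X}$, that is, a family of isomorphic nonzero complex Hilbert spaces. They may have infinite dimension.
\item A \emph{unitary connection} $\Phi$, that is, unitary maps $\Phi_{x,y} \colon E_y \to E_x$ with $\Phi_{y,x} = \Phi_{x,y}^{-1}$.
\item A \emph{self-adjoint endomorphism} $W$, that is, bounded self-adjoint operators $W_x$ on $E_x$.
\end{itemize}
A \emph{section} $f$ assigns to every $x \in X$ a vector $f(x) \in E_x$, and $|f|$ is the function $x \mapsto |f(x)|$. The finitely supported sections form the space $\Gamma_c(X;E)$. It is dense in the Hilbert space $\ell^2(X,\mu;E)$ of sections with
$$\|f\|^2 := \sum_{x \in X} |f(x)|^2\mu(x) < \infty.$$
Since $|f(x)| \leq \mu(x)^{-1/2}\|f\|$, convergence in this space implies pointwise convergence. For $\psi \in \Gamma_c(X;E)$ and any section $f$ we put $(\psi,f)_E := \sum_x \as{\psi(x),f(x)}\mu(x)$.

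For a section $f$ and $x \in X$ let
$$p_x(f) := \sum_{y \in X} b(x,y)|f(y)| \in [0,\infty].$$
The \emph{formal magnetic Schrödinger operator} $\cM$ is defined on
$$\cF_E := \{f \mid p_x(f) < \infty \text{ for all } x \in X\}$$
by the formula in the introduction. The triangle inequality gives
\begin{equation}\label{eq:pointwise}
|\cM f(x)| \leq \Bigl(\frac{\deg(x)}{\mu(x)} + \|W_x\|\Bigr)|f(x)| + \frac{p_x(f)}{\mu(x)}, \qquad f \in \cF_E.
\end{equation}

\subsection{Schrödinger forms and Green's formula}

With $\nabla\varphi(x,y) := \varphi(x) - \Phi_{x,y}\varphi(y)$, the \emph{magnetic Schrödinger form} on $\Gamma_c(X;E)$ is
$$\cQ^c_E(\psi,\varphi) := \frac12 \sum_{x,y \in X} b(x,y)\as{\nabla\psi(x,y),\nabla\varphi(x,y)} + \sum_{x \in X} \as{\psi(x),W_x\varphi(x)}\mu(x).$$
In the \emph{scalar case} $E_x = \IC$, $\Phi_{x,y} = 1$, and $W$ is a function $V \colon X \to \R$. We then write $C_c(X)$, $\ell^2(X,\mu)$, $\cH$ and $\cQ^c_V$ for $\Gamma_c(X;E)$, $\ell^2(X,\mu;E)$, $\cM$ and $\cQ^c_E$. The indicator function of $\{x\}$ is denoted by $\delta_x$. A general $W$ is compared with the scalar potential
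$$\Wm(x) := \inf\{\as{\xi,W_x\xi} \mid \xi \in E_x,\ |\xi| = 1\}.$$

Both parts of the next lemma are well known, see \cite{HK,GKS,Sch}. We need them only for finite supports.

\begin{lemma}[Green's formula and diamagnetic inequality]\label{lemma:basic}
For $\psi,\varphi \in \Gamma_c(X;E)$ the following holds.
\begin{enumerate}[(a)]
\item $\cQ^c_E(\psi,\varphi) = (\psi,\cM\varphi)_E$.
\item $\cQ^c_{\Wm}(|\varphi|) \leq \cQ^c_E(\varphi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): Since $\Phi_{x,y}^*\nabla\varphi(x,y) = -\nabla\varphi(y,x)$, we have
$$\as{\nabla\psi(x,y),\nabla\varphi(x,y)} = \as{\psi(x),\nabla\varphi(x,y)} + \as{\psi(y),\nabla\varphi(y,x)}.$$
Multiply by $b(x,y)/2$ and sum over $x,y$. The two sums on the right converge absolutely because the supports and the degrees are finite, and they are equal because $b$ is symmetric. Adding the term with $W$ gives (a).

(b): Compare term by term, using $\bigl||\varphi(x)| - |\varphi(y)|\bigr| \leq |\nabla\varphi(x,y)|$ and $\Wm(x)|\varphi(x)|^2 \leq \as{\varphi(x),W_x\varphi(x)}$.
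\end{proof}

\section{Existence of realizations}\label{section:existence}

This section contains the proof of Schmidt's theorem and a discussion of its scope. The following notions are those of \cite[Section~3]{Sch}.

\begin{definition}[Realization]
A \emph{realization of $\cM$} is a lower semi-bounded self-adjoint operator $M$ on $\ell^2(X,\mu;E)$ whose form domain contains $\Gamma_c(X;E)$ and which satisfies $D(M) \subseteq \cF_E$ and $Mf = \cM f$ for $f \in D(M)$.
\end{definition}

\begin{definition}[Admissible potential]
A function $V \colon X \to \R$ is \emph{admissible} if $\cQ^c_V$ is lower semi-bounded on $\ell^2(X,\mu)$. The set of admissible potentials is denoted by $\cA_\mu$.
\end{definition}

When $\cQ^c_E$ is lower semi-bounded and closable, $Q^0_E$ stands for its closure and $M^0$ for the associated self-adjoint operator. In the scalar case we write $Q^0$ and $H^0$.

\subsection{Admissible potentials and an estimate for neighbor sums}\label{subsection:proof}

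The first assertion of the following theorem is \cite[Theorem~3.8]{Sch}. The more precise statements come out of the proof.

\begin{theorem}[Existence of realizations]\label{theorem:main}
If $\Wm \in \cA_\mu$, then $\cQ^c_E$ is lower semi-bounded and closable on $\ell^2(X,\mu;E)$, and $M^0$ is a realization of $\cM$. More precisely, $D(Q^0_E) \subseteq \cF_E$,
\begin{equation}\label{eq:green}
Q^0_E(\psi,f) = (\psi,\cM f)_E \quad \text{for all } \psi \in \Gamma_c(X;E),\ f \in D(Q^0_E),
\end{equation}
and $M^0$ is the restriction of $\cM$ to $\{f \in D(Q^0_E) \mid \cM f \in \ell^2(X,\mu;E)\}$.
\end{theorem}

We abbreviate $Q := \cQ^c_E$ and $q := \cQ^c_{\Wm}$. Adding a real constant $\alpha$ to $W$ adds $\alpha$ to $\Wm$ and to $\cM$, and it adds $\alpha\|\cdot\|^2$ to both forms. This affects neither the hypothesis nor the conclusions, so we may assume
\begin{equation}\label{eq:normalization}
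q(u) \geq \|u\|^2 \quad \text{for all } u \in C_c(X).
\end{equation}

\begin{lemma}[Neighbor sums]\label{lemma:key}
Assume \eqref{eq:normalization}. For every $x \in X$ there is a constant $C_x$ such that all $\varphi \in \Gamma_c(X;E)$ satisfy
$$\|\varphi\|^2 \leq Q(\varphi) \qquad \text{and} \qquad p_x(\varphi) \leq C_x\, Q(\varphi)^{1/2}.$$
\end{lemma}
\begin{proof}
Let $u := |\varphi|$. By \eqref{eq:normalization} and Lemma~\ref{lemma:basic}~(b),
$$\|\varphi\|^2 = \|u\|^2 \leq q(u) \leq Q(\varphi).$$
Put $d_x := q(\delta_x) = \deg(x) + \Wm(x)\mu(x) > 0$. Lemma~\ref{lemma:basic}~(a) for the scalar form $q$ reads $q(\delta_x,u) = d_x u(x) - p_x(\varphi)$. As $q$ is nonnegative, the Cauchy--Schwarz inequality applies to it and yields
\[
p_x(\varphi) = d_x u(x) - q(\delta_x,u) \leq \frac{d_x}{\sqrt{\mu(x)}}\|u\| + \sqrt{d_x}\, q(u)^{1/2} \leq \Bigl(\frac{d_x}{\sqrt{\mu(x)}} + \sqrt{d_x}\Bigr) Q(\varphi)^{1/2}. \qedhere
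\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemma~\ref{lemma:key} the form $Q$ is lower semi-bounded, and $Q^{1/2}$ is a form norm. Let $(\varphi_n)$ be a Cauchy sequence in $\Gamma_c(X;E)$ for this norm, so that
$$\varepsilon_n := \sup_{m \geq n} Q(\varphi_m - \varphi_n)^{1/2} \to 0.$$
It converges in $\ell^2(X,\mu;E)$, and hence pointwise, to some $f$. Fatou's lemma and Lemma~\ref{lemma:key} give
$$p_x(f - \varphi_n) \leq \liminf_{m \to \infty} p_x(\varphi_m - \varphi_n) \leq C_x \varepsilon_n, \qquad x \in X.$$
Thus $f \in \cF_E$, and \eqref{eq:pointwise} applied to $f - \varphi_n$ shows that $\cM\varphi_n \to \cM f$ pointwise. By Lemma~\ref{lemma:basic}~(a),
\begin{equation}\label{eq:limit}
\lim_{n \to \infty} Q(\psi,\varphi_n) = (\psi,\cM f)_E \quad \text{for all } \psi \in \Gamma_c(X;E).
\end{equation}

\emph{Closability.} If $f = 0$, then \eqref{eq:limit} with $\psi = \varphi_k$ gives
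$$Q(\varphi_k) = \lim_{n \to \infty} Q(\varphi_k,\varphi_k - \varphi_n) \leq Q(\varphi_k)^{1/2}\varepsilon_k.$$
Hence $Q(\varphi_k) \leq \varepsilon_k^2 \to 0$, and $Q$ is closable by (Q1) of Appendix~\ref{appendix:forms}.

\emph{The operator.} Every $f \in D(Q^0_E)$ is the limit in form norm of a sequence as above. So $f \in \cF_E$, and \eqref{eq:limit} becomes \eqref{eq:green}. Now let $f \in D(Q^0_E)$ and $g \in \ell^2(X,\mu;E)$. By (Q2), we have $f \in D(M^0)$ and $M^0 f = g$ if and only if $Q^0_E(\psi,f) = (\psi,g)_E$ for all $\psi \in \Gamma_c(X;E)$. By \eqref{eq:green} this says $\cM f = g$. Finally, $M^0$ is lower semi-bounded and its form domain contains $\Gamma_c(X;E)$ by construction, so it is a realization of $\cM$.
\end{proof}

The scalar theorem \cite[Theorem~3.13]{Sch}, which is an ingredient of the original proof, is now a consequence.

\begin{corollary}[The scalar case]
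If $V \in \cA_\mu$, then $\cQ^c_V$ is closable and $H^0$ is a realization of $\cH$. Moreover, $Q^0$ satisfies the first Beurling--Deny criterion: if $f \in D(Q^0)$, then $|f| \in D(Q^0)$ and $Q^0(|f|) \leq Q^0(f)$.
\end{corollary}
\begin{proof}
Here $\Wm = V$, so Theorem~\ref{theorem:main} applies. For the last claim we argue as in \cite{KPP,Sch}. Choose $u_n \in C_c(X)$ with $u_n \to f$ in form norm. Then $|u_n| \to |f|$ in $\ell^2(X,\mu)$, and $Q^0(|u_n|) \leq Q^0(u_n) \to Q^0(f)$ by Lemma~\ref{lemma:basic}~(b). Now use (Q3).
\end{proof}

\subsection{Summary and examples}\label{subsection:summary}

Nothing in this subsection is needed for Theorem~\ref{theorem:main}. We first say where the ingredients of the proof come from.

\begin{remark}[Existing literature]
\begin{enumerate}[(a)]
\item Deducing closability from \eqref{eq:limit} is the classical argument behind the Friedrichs extension, see \cite[Chapter~VI]{Kat}.
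\item The action of the operator is identified through bounds on $p_x$ already in \cite[Theorem~2.12]{GKS}. There the bounds come from the $\ell^2$-norm or from the gradient term of the form, and each needs an extra assumption. The same holds for \cite[Proposition~3.3]{KPP}.
\item The closest earlier argument is the proof of \cite[Lemma~3.11]{Sch}. It also solves the expression for $\cH u(x)$ for the neighbor sum of a nonnegative $u$ and applies Fatou's lemma. A similar step occurs in the Harnack principle of \cite[Section~4]{KPP}. However, Schmidt's lemma is scalar, assumes closability, and uses positivity preserving resolvents to reduce to nonnegative functions.
\end{enumerate}
What we add is the uniform estimate of Lemma~\ref{lemma:key}. It is available before closability is known. Since it involves only $|\varphi|$, it holds for sections and can be applied to differences.
\end{remark}

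The estimate is in fact equivalent to the conclusions of Theorem~\ref{theorem:main}.

\begin{proposition}\label{proposition:criterion}
Suppose that $\cQ^c_E$ is lower semi-bounded. The following are equivalent.
\begin{enumerate}[(i)]
\item For every $x \in X$ the seminorm $p_x$ on $\Gamma_c(X;E)$ is continuous for the form norm.
\item $\cQ^c_E$ is closable and $D(Q^0_E) \subseteq \cF_E$.
\end{enumerate}
If they hold, so do all conclusions of Theorem~\ref{theorem:main}.
\end{proposition}
\begin{proof}
Assume (i). After adding a constant to $W$, both inequalities of Lemma~\ref{lemma:key} hold. The proof of Theorem~\ref{theorem:main} used its hypothesis only through them, so (ii) and the other conclusions follow.

Assume (ii) and fix $x$. For finite $K \subseteq X$ the seminorms $f \mapsto \sum_{y \in K} b(x,y)|f(y)|$ are continuous on the Hilbert space $D(Q^0_E)$. Their supremum $p_x$ is finite there, hence continuous by the uniform boundedness principle.
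\end{proof}

Next we show that the hypothesis $\Wm \in \cA_\mu$ is necessary if the conclusion is to hold for every connection. This answers \cite[Problem~2]{Sch} affirmatively. The construction is taken from the proof of \cite[Proposition~3.6]{Sch}; we only observe that no uniformity in $\Phi$ is needed for it.

\begin{proposition}
If $\cQ^c_E$ is lower semi-bounded for each unitary connection on $E$, then $\Wm \in \cA_\mu$.
\end{proposition}
\begin{proof}
Choose unit vectors $\eta(x) \in E_x$ with $\as{\eta(x),W_x\eta(x)} \leq \Wm(x) + 1$. Fix $o \in X$ and unitary maps $U_x \colon E_o \to E_x$ with $U_x\eta(o) = \eta(x)$. The connection $\Phi_{x,y} := U_xU_y^{-1}$ satisfies $\Phi_{x,y}\eta(y) = \eta(x)$. If $C$ is a lower bound for its form, then all $u \in C_c(X)$ satisfy
\[ C\|u\|^2 \leq \cQ^c_E(u\eta) \leq \cQ^c_{\Wm}(u) + \|u\|^2. \qedhere \]
\end{proof}

For a single connection, a lower bound for $\cQ^c_E$ does not suffice. Our example is the familiar non-closable form of rank one, written as a magnetic Schrödinger form. Let $\Mmax$ be the restriction of $\cM$ to those $f \in \cF_E \cap \ell^2(X,\mu;E)$ for which $\cM f \in \ell^2(X,\mu;E)$.

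\begin{example}[A nonnegative form without realization]
Let $X = \{1,2,\ldots\}$ and $a(x) = 2^{-x}$. Put $\mu = a^2$ and $b(x,y) = a(x)a(y)$ for $x \neq y$. Take $E_x = \IC$, $\Phi_{x,y} = -1$ for $x \neq y$, and $W = 1 - \deg/\mu$. Then $\cF_E$ consists of the $f$ for which $\Lambda(f) := \sum_y a(y)f(y)$ converges absolutely, and
$$\cM f = \frac{\Lambda(f)}{a}, \qquad \cQ^c_E(\varphi) = |\Lambda(\varphi)|^2 \geq 0.$$
The functions $\varphi_n := (na)^{-1}1_{\{1,\ldots,n\}}$ satisfy $\Lambda(\varphi_n) = 1$ and $\|\varphi_n\|^2 = 1/n$. Thus $\varphi_n \to 0$ and $\cQ^c_E(\varphi_n - \varphi_m) = 0$, while $\cQ^c_E(\varphi_n) = 1$. So $\cQ^c_E$ is not closable.

Since $1/a \notin \ell^2(X,\mu)$, the operator $\Mmax$ is the zero operator on
$$D(\Mmax) = \{f \in \cF_E \cap \ell^2(X,\mu) \mid \Lambda(f) = 0\}.$$
This domain does not contain $\delta_1$. It is dense, because for $\psi \in C_c(X)$ it contains $\psi - \Lambda(\psi)\varphi_n$, which tends to $\psi$. A closed, densely defined zero operator is defined everywhere. Therefore $\Mmax$ is not closed and has no self-adjoint restriction. In particular, $\cM$ has no realization.

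This gives a negative answer to \cite[Problem~1]{Sch}, which asks whether $\Mmax$ is always closed. It is also an instance of the non-existence asked about in \cite[Problem~4]{Sch}.
\end{example}

\section{Open problems}\label{section:problems}

Our argument concerns the closure of $\cQ^c_E$ and says nothing about other realizations. In particular, we do not settle the following part of \cite[Problem~3]{Sch}.

\begin{problem}
If $\cH$ has a realization, must $V$ be admissible?
\end{problem}

By \cite[Corollary~3.14]{Sch} the answer is yes when the form of the realization satisfies the first Beurling--Deny criterion.

\appendix

\section{Quadratic forms}\label{appendix:forms}

Let $t$ be a densely defined, lower semi-bounded symmetric form on a Hilbert space $H$. A \emph{form norm} is a norm $(t + \alpha\|\cdot\|^2)^{1/2}$ on $D(t)$ with $\alpha$ so large that it dominates $\|\cdot\|$. Any two form norms are equivalent. The form is \emph{closed} if $D(t)$ is complete in form norm, and \emph{closable} if it has a closed extension. We use the following facts from \cite{Kat}.

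\begin{enumerate}[(Q1)]
\item The form $t$ is closable if and only if $t(f_n) \to 0$ for every sequence $(f_n)$ in $D(t)$ that is Cauchy in form norm and tends to $0$ in $H$. In this case it has a smallest closed extension, its closure, in whose domain $D(t)$ is dense in form norm (Theorem~VI.1.17).

\item A closed form $t$ is the form of a unique lower semi-bounded self-adjoint operator $T$, and $D(T) \subseteq D(t)$. Let $D \subseteq D(t)$ be a subspace that is dense in form norm, and let $f \in D(t)$, $g \in H$. Then $f \in D(T)$ and $Tf = g$ if and only if $t(h,f) = \as{h,g}$ for all $h \in D$ (Theorems~VI.2.1 and VI.2.6).

\item Let $t$ be closed. If $f_n \in D(t)$, $f_n \to f$ in $H$ and $(t(f_n))$ is bounded, then $f \in D(t)$ and $t(f) \leq \liminf_n t(f_n)$ (Theorem~VI.1.16).
\end{enumerate}

\end{document}
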